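# Existence and irreducibility of Spohn conditional independence varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every undirected graph, every Bayesian network and every game format, we determine whether the Spohn conditional independence variety of a general game is empty. If the graph has an edge, we also find the dimension of this variety and its number of irreducible components. In particular, we prove both parts of a conjecture of Portakal and Sturmfels. In balanced formats, which include all binary games, nonemptiness and irreducibility hold for every irreducible model that strictly contains the independence model. We also determine how many players can improve simultaneously near a totally mixed Nash equilibrium, and we prove the conjecture of Portakal and Sendra-Arranz that general Nash CI surfaces are smooth and irreducible.

## 1. Introduction

### Setting

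There are $n\ge2$ players, and player $i$ has $d_i\ge 2$ pure strategies. Let $\mathbb P$ be the projective space of complex $d_1\times\dots\times d_n$ tensors $p=(p_x)$. It contains the open probability simplex $\Delta$ and the Segre variety $\Sigma$ of rank one tensors. Put
$$c=\dim\Sigma=\sum_i(d_i-1).$$
A game is a tuple $X=(X^{(1)},\dots,X^{(n)})$ of payoff tensors. Complex games form a vector space $\mathcal G$, of dimension $g$. *General* means outside a proper Zariski closed subset. A statement about general games therefore holds for all real games outside a proper real algebraic subset.

Let $E_i=\{i\}\times[d_i]$ and $E=\bigsqcup_iE_i$, so that $|E|=c+n$. For $e=(i,a)$, let $p^e$ and $X_e$ be the slices $x_i=a$ of $p$ and of $X^{(i)}$. Let $\mu_e$ be the sum of the entries of $p^e$, and let $y_e=\langle X_e,p^e\rangle$. The *Spohn variety* $\mathcal V_X\subset\mathbb P$ is the locus where each of the $n$ matrices $(\mu_e,y_e)_{e\in E_i}$ has rank at most one.

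Let $\mathcal W$ be the union of the hyperplanes $p_x=0$ and $p_+=0$, where a subscript $+$ denotes summation. A *model* is an irreducible closed subvariety $M\subseteq\mathbb P$ not contained in $\mathcal W$. We always write $m=\dim M$, and we define
$$\mathcal V_{X,M}=\overline{(\mathcal V_X\cap M)\setminus\mathcal W}.$$
The points of $\mathcal V_{X,M}\cap\Delta$ are the *totally mixed conditional independence (CI) equilibria*. For $M=\Sigma$ they are the totally mixed Nash equilibria.

By a *graph* we mean an undirected graph or a directed acyclic graph (Bayesian network) on $[n]$. Its model $M_G$ is the Zariski closure of the set of positive distributions that factor according to $G$. Its *Spohn CI variety* is $\mathcal V_{X,G}=\mathcal V_{X,M_G}$. For undirected $G$ these are the varieties of [PSA2, BPS]. For directed $G$, the variety $M_G$ is the distinguished component of the Markov ideal [GSS]; Remark 5 discusses the other components. The dimension of $M_G$ is, respectively,
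$$\sum_{K\ne\emptyset\text{ a clique}}\ \prod_{i\in K}(d_i-1)\qquad\text{or}\qquad\sum_i(d_i-1)\prod_{k\to i}d_k .$$

### Previous results

Portakal and Sturmfels [PS, Conjecture 6.3] conjectured the following for every Bayesian network and a general binary game. The Spohn CI variety has codimension $n$ in the model, and it is positive-dimensional and irreducible if the network has an edge.

Portakal and Sendra-Arranz proved this for graphs with one edge, where the variety is a smooth curve [PSA1]. The main theorem of [PSA2] is the codimension statement for all undirected graphs and binary games.

The strongest results I know are those of Bouyer, Portakal and Sendra-Arranz [BPS]. For undirected graphs and arbitrary formats, they show that $\mathcal V_{X,G}$ is *either empty or* of codimension $c$, and that its positive part is empty or a manifold. For *cluster graphs* (disjoint unions of cliques) they characterize nonemptiness and give an irreducibility theorem.

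To my knowledge, irreducibility and an exact nonemptiness criterion were open for general undirected graphs, and both parts of the conjecture were open for general Bayesian networks.

### New results

Call the format *balanced* if $2(d_i-1)\le c$ for all $i$. This is the classical condition for general games to have complex totally mixed Nash points. It holds whenever all $d_i$ are equal.

**Theorem A.** *Suppose the format is balanced, and let $M$ be any model with $\Sigma\subsetneq M$. For general $X$, the variety $\mathcal V_{X,M}$ is nonempty and irreducible, of dimension $m-c>0$.*

Taking all $d_i=2$ and $M=M_G$ proves the Portakal–Sturmfels conjecture and its undirected analogue. The theorem also applies to chain graphs and to models with hidden variables.

To treat all formats, we use two definitions.

- Player $i$ is *isolated* in $M$ if $M$ is a Segre product $\mathbb P^{d_i-1}\times M'$, where $M'$ is a variety of tensors for the other players.
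- Player $i$ is *linked* in $M$ if, for some $k\ne i$, the model contains every tensor $P\otimes\bigotimes_{l\ne i,k}\pi_l$ with $P$ a $d_i\times d_k$ matrix of rank at most two.

In $M_G$, the isolated vertices of $G$ are isolated, with $M'=M_{G-i}$, and all other vertices are linked. In a mixture model containing the secant variety of $\Sigma$, all players are linked.

**Theorem B.** *Let the format be arbitrary. Let $M\supsetneq\Sigma$ be a model in which every player is isolated or linked, for example $M_G$ for a graph with an edge. Let $\kappa$ be the maximum of $2(d_i-1)$ over the isolated players, with $\kappa=0$ if there are none. Let $X$ be general.*

1. *If $\kappa<m$, then $\mathcal V_{X,M}$ is nonempty and irreducible, of dimension $m-c$.*
2. *If $\kappa=m$, write $M=\mathbb P^{d_i-1}\times M'$ with $2(d_i-1)=m$. Then $\mathcal V_{X,M}$ is a disjoint union of $\deg M'$ linear spaces of dimension $m-c$. For $M=M_G$, it is irreducible if and only if $G-i$ is complete.*
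3. *If $\kappa>m$, then $\mathcal V_{X,M}$ is empty.*

For example, take a path on three binary players and an isolated player with $d$ strategies. The path model has dimension 5 and degree 4. So $\mathcal V_{X,G}$ is an irreducible surface for $d\le5$, four disjoint planes for $d=6$, and empty for $d\ge7$.

For cluster graphs, the condition $\kappa\le m$ is the nonemptiness criterion of [BPS]. Reducible cases already occur for these graphs. The format $2\times2\times2\times5$ with the single edge $\{1,2\}$ gives $\deg(\mathbb P^3\times\mathbb P^1)=4$ disjoint lines. Such boundary cases must therefore be excluded from any irreducibility statement for cluster graphs.

The next theorem concerns actual equilibria. For $p\in\Delta$, normalized by $p_+=1$, let $u_i=\langle X^{(i)},p\rangle$ be the expected payoff of player $i$.

**Theorem C.** *Let $M=M_G$ for a graph with an edge, and suppose $\kappa\le m$.*

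1. *A nonempty Euclidean open set of real games has totally mixed CI equilibria. For a general real game having one, they form a manifold of dimension $m-c$. This manifold is Zariski dense in $\mathcal V_{X,G}$ if $\kappa<m$.*
2. *Let $p$ be any totally mixed Nash equilibrium of a general real game, and let $S$ be a set of at most $m-c$ players. Then $(u_i)_{i\in S}:\mathcal V_{X,G}\cap\Delta\to\mathbb R^S$ is a submersion at $p$. Hence there are CI equilibria arbitrarily near $p$ that every player in $S$ strictly prefers to $p$.*
3. *The bound in part 2 is sharp. If $|S|=m-c+1$, then after changing the signs of some payoff tensors, no other CI equilibrium near $p$ is weakly preferred by every player in $S$.*

For instance, take a general binary game and an undirected graph with at least $n$ edges. Then every totally mixed Nash equilibrium is strictly Pareto dominated by a CI equilibrium. Examples of Pareto improvement appear in [PSA2, BPS], and [EJNP] studies it for dependency equilibria of $2\times2$ games. Part 2 is in the spirit of Dubey's inefficiency theorem [Du].

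**Theorem D.** *Let $G$ be a cluster graph with an edge, and let $X$ be a general binary game. Then $\mathcal V_{X,G}$ is irreducible and normal. It is smooth if its dimension is at most two. Otherwise its singular locus is nonempty and has codimension exactly three.*

The two-dimensional case is the conjecture on Nash CI surfaces in [PSA2, §5.2].

### Method

We add the payoffs as unknowns, as in the Konstanz matrix of [PS], and divide by the marginals. Each pure strategy then contributes one equation from a linear system without base points. Nonemptiness and irreducibility are controlled by the ranks of families of conditional distributions (Proposition 3). The key point is that the inclusion $\Sigma\subsetneq M$ forces nearly all the required rank inequalities (Lemma 4).

Rank criteria of this kind appear in [KK, §2] for nonemptiness and in [De, Kh] for irreducibility. The fibre-square argument we use goes back to Jouanolou [Jo]. We prove the version we need.

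## 2. A rank criterion

For a model $M$, let
$$\mathcal I_M=\{(p,X): p\in(\mathcal V_X\cap M)\setminus\mathcal W\}.$$

**Lemma 1.** *The variety $\mathcal I_M$ is irreducible of dimension $g+m-c$. If $\mathcal I_M\to\mathcal G$ is not dominant, then $\mathcal V_{X,M}$ is empty for general $X$. If it is dominant, fix a proper closed subset $N\subset M$. Then for general $X$, the variety $\mathcal V_{X,M}$ is nonempty of pure dimension $m-c$, has no component in $N$, and is smooth outside $\mathcal W\cup\operatorname{Sing}M$.*

*Proof.* Fix $p\notin\mathcal W$. The column $(\mu_e)_{e\in E_i}$ is nonzero, because its sum is $p_+$. Every slice $p^e$ is nonzero, so the map $X^{(i)}\mapsto(y_e)_{e\in E_i}$ is surjective. The rank condition for player $i$ thus imposes exactly $d_i-1$ independent linear conditions on $X^{(i)}$.

Hence $\mathcal I_M$ is a vector bundle of rank $g-c$ over $M\setminus\mathcal W$. Its part over $N$ has smaller dimension. The assertions follow from the theorem on fibre dimensions and from generic smoothness. ∎

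For the rest of this section, assume $\Sigma\subseteq M$. Let $M^\circ\subset M\setminus\mathcal W$ be the dense open set where all $\mu_e\ne0$. On it we normalize $p_+=1$ and define the conditional distributions
$$q_e=p^e/\mu_e .$$
The entries of $q_e$ are nonzero and sum to 1. A point $p\in M^\circ$ lies on $\mathcal V_X$ if and only if there is $u\in\mathbb C^n$ with
$$\langle X_e,q_e(p)\rangle=u_i\qquad\text{for all }e=(i,a)\in E. \tag{1}$$
In that case $u_i=\langle X^{(i)},p\rangle$. So over $M^\circ$ we may identify $\mathcal I_M$ with the variety of triples $(p,u,X)$ satisfying (1). Different equations in (1) involve disjoint sets of entries of $X$.

For $J\subseteq E$, let $I(J)$ be the set of players occurring in $J$, and let $q_J=(q_e)_{e\in J}$. Put
$$r(J)=\dim\overline{q_J(M^\circ)},\qquad \varepsilon(J)=r(J)+|I(J)|-|J| .$$
At a smooth point $p$ of $M^\circ$, let $r_p(J)$ be the rank of $dq_J$ on $T_pM$. There is a smooth dense open set $U\subseteq M^\circ$ on which $r_p(J)=r(J)$ for all $J$. The nonempty fibres of $q_J|_U$ have dimension $m-r(J)$.

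At a smooth point $p$ of $M^\circ$, consider the linear forms
$$\omega_e=\langle X_e,dq_e\rangle-du_i\qquad(e=(i,a))$$
on $T_pM\oplus\mathbb C^n$. For $S\subseteq[n]$, call $(p,X)\in\mathcal I_M$ *$S$-regular* if the forms $\omega_e$ $(e\in E)$ and $du_i$ $(i\in S)$ are linearly independent. In that case, by the implicit function theorem, $\mathcal V_X\cap M$ is smooth of dimension $m-c$ at $p$, and $(u_i)_{i\in S}$ is a submersion on it at $p$.

**Lemma 2.** *Let $p$ be a smooth point of $M^\circ$. There is a game $X$ such that $(p,X)$ is $S$-regular if and only if*
$$r_p(J)+|I(J)\setminus S|\ge|J|\qquad\text{for all }J\subseteq E. \tag{2}$$
*If $M$ is defined over $\mathbb R$ and $p$ is real, then $X$ can be chosen real.*

*Proof.* Let $\Omega_e\subseteq T_p^*M$ be the span of the differentials of the entries of $q_e$. Work modulo the forms $du_i$ with $i\in S$. For $e=(i,a)$, the form $\omega_e$ then lies in
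$$L_e=\begin{cases}\Omega_e&\text{if } i\in S,\\ \Omega_e\oplus\mathbb C\,du_i&\text{if } i\notin S.\end{cases}$$
The left side of (2) equals $\dim\sum_{e\in J}L_e$. So (2) is necessary.

Rado's theorem [Ra] states that subspaces $L_e$ of a vector space contain linearly independent vectors $v_e\in L_e$ if and only if $\dim\sum_{e\in J}L_e\ge|J|$ for all $J$. Assume (2), and choose such vectors. Independence is an open condition. So after perturbing and rescaling, we may assume that the coefficient of $du_i$ in $v_e$ is $-1$ whenever $i\notin S$. Then there is a slice $X_e$ with $\omega_e=v_e$.

Adding a constant to all entries of $X_e$ does not change $\omega_e$, since the entries of $q_e$ sum to 1. We can therefore also arrange that $\langle X_e,q_e(p)\rangle=0$ for all $e$, so that $p\in\mathcal V_X$. The same argument works over $\mathbb R$. ∎

**Proposition 3.** *Let $M\supseteq\Sigma$ be a model and let $X$ be general.*

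1. *$\mathcal V_{X,M}$ is nonempty if and only if $\varepsilon(J)\ge0$ for all $J$.*
2. *If $\varepsilon(J)\ge1$ for all $J\neq\emptyset$, then $\mathcal V_{X,M}$ is irreducible of dimension $m-c$.*

*Proof.* Let $\mathcal I$ be the part of $\mathcal I_M$ over $U$. It is smooth and irreducible.

*Part 1.* The tangent space of $\mathcal I$ is given by the equations
$$\langle\dot X_e,q_e\rangle+\omega_e(\dot p,\dot u)=0\qquad(e\in E).$$
As $\dot X$ varies, the vector $(\langle\dot X_e,q_e\rangle)_e$ takes every value in $\mathbb C^E$. So $\mathcal I\to\mathcal G$ is a submersion exactly at the $\emptyset$-regular pairs. In characteristic zero, the map is dominant if and only if it is a submersion somewhere. Now apply Lemmas 1 and 2.

*Part 2.* By part 1, the map $\mathcal I\to\mathcal G$ is dominant. The fibre square $\mathcal I\times_{\mathcal G}\mathcal I$ consists of the tuples $(p,u,p',u',X)$ such that both $(p,u)$ and $(p',u')$ satisfy (1). Partition it into locally closed pieces $Z_J$ according to the set
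$$J=\{e: q_e(p)=q_e(p')\}.$$
We bound the dimension of $Z_J$.

- The pairs $(p,p')$ form a set of dimension at most $2m-r(J)$.
- If $e=(i,a)\in J$, the two equations indexed by $e$ force $u_i=u_i'$ and impose one affine condition on $X_e$.
- If $e\notin J$, then $q_e(p)$ and $q_e(p')$ are distinct vectors with coordinate sum 1. They are therefore linearly independent, and they impose two independent affine conditions on $X_e$.

With $D=g+2(m-c)$, this gives
$$\dim Z_J\le (2m-r(J))+(2n-|I(J)|)+g-(2|E|-|J|)=D-\varepsilon(J).$$
So $\dim Z_J<D$ for $J\ne\emptyset$. The piece $Z_\emptyset$ is an affine bundle over an open subset of $(U\times\mathbb C^n)^2$, so it is irreducible or empty. Thus the fibre square contains at most one irreducible closed subset of dimension $D$.

Let $k=\mathbb C(\mathcal G)$ and $F=\mathbb C(\mathcal I)$. Let $\operatorname{Spec}A$ be a nonempty affine open subset of the generic fibre of $\mathcal I\to\mathcal G$. Then $A$ is a finitely generated $k$-domain of dimension $m-c$, with fraction field $F$.

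Suppose there is a finite extension $k\subsetneq k'\subseteq F$. Then $k'\otimes_kk'$ has a nontrivial idempotent, and hence so does $F\otimes_kF$. The latter ring is a localization of $A\otimes_kA$, so $\operatorname{Spec}(A\otimes_kA)$ is reducible. This scheme has pure dimension $2(m-c)$ and is open in the generic fibre of the fibre square. The closures of two of its components are distinct irreducible closed subsets of dimension $D$, a contradiction.

So $k$ is algebraically closed in $F$, and the generic fibre of $\mathcal I\to\mathcal G$ is geometrically irreducible. Geometric irreducibility of fibres is a constructible condition on the base [EGA, 9.7.7]. Hence $\mathcal V_X\cap U$ is irreducible for general $X$. By Lemma 1, it is dense in $\mathcal V_{X,M}$ and has dimension $m-c$. ∎

## 3. The rank estimates

**Lemma 4.** *Let $M\supsetneq\Sigma$ be a model. Let $\rho$ denote either $r$, or $r_p$ for a point $p\in\Sigma\cap\Delta$ at which $M$ is smooth. Let $J\ne\emptyset$, and suppose that $|I(J)|\ge2$ or that the format is balanced. Then*
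$$\rho(J)+|I(J)\setminus S|\ge|J|\qquad\text{whenever }|S|\le m-c .$$
*In particular, $\varepsilon(J)\ge1$.*

*Proof.* In each case we recover certain coordinates from $q_J$ by a regular map. This bounds both the dimension of the image and the rank of the differential, so the argument covers both meanings of $\rho$.

On $\Sigma\cap M^\circ$, write $p=\bigotimes_k\pi_k$, where each $\pi_k$ has sum 1. There
$$q_{i,a}=\bigotimes_{k\ne i}\pi_k ,$$
and every $\pi_k$ with $k\neq i$ is recovered from $q_{i,a}$ by summation.

*Case 1: $|I(J)|\ge2$, and $J$ contains no $E_i$.* On $\Sigma\cap M^\circ$, all the $\pi_k$ are recovered from $q_J$. So $\rho(J)\ge c\ge|J|$.

*Case 2: $|I(J)|\ge2$, and $J\supseteq E_i$ for some $i$.* Choose $(k,b)\in J$ with $k\ne i$. For each $a\in[d_i]$, choose a profile $x$ with $x_i=a$ and $x_k=b$. Writing $p_x$ in two ways gives
$$\frac{\mu_{i,a}}{\mu_{k,b}}=\frac{q_{k,b}(x_{-k})}{q_{i,a}(x_{-i})},$$
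where $x_{-i}$ is $x$ with its $i$th coordinate omitted. Since $p^{(i,a)}=\mu_{i,a}q_{i,a}$, the tensor $p/\mu_{k,b}$ is recovered from $q_J$ on all of $M^\circ$. So $\rho(J)=m$, and
$$|J|\le c+|I(J)|\le c+|S|+|I(J)\setminus S|\le m+|I(J)\setminus S| .$$

*Case 3: $J\subsetneq E_i$, and the format is balanced.* Restricting to $\Sigma$ gives
$$\rho(J)\ge c-(d_i-1)\ge d_i-1\ge|J| .$$

*Case 4: $J=E_i$, and the format is balanced.* A point of $M^\circ$ is recovered from $q_J$ together with the $d_i-1$ numbers $\mu_{i,1},\dots,\mu_{i,d_i-1}$. Since $m\ge c+1$, we get
$$\rho(J)\ge m-(d_i-1)\ge c+1-(d_i-1)\ge d_i=|J| .$$

For the last assertion, take $\rho=r$ and $S=\{i\}$ with $i\in I(J)$. This is allowed because $m-c\ge1$. ∎

## 4. Proofs of Theorems A and B

Theorem A follows at once from Lemma 4 and Proposition 3.

*Proof of Theorem B.* By Lemma 4, we have $\varepsilon(J)\ge1$ whenever $|I(J)|\ge2$. It remains to consider $\emptyset\ne J\subseteq E_i$.

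Suppose that $i$ is linked, through player $k$. Choose distinct positive probability vectors $v,w$ on $[d_k]$. For $t\in(0,1)^{d_i}$, let $P$ be the matrix with rows $((1-t_a)v+t_aw)/d_i$, and tensor it with uniform distributions for the other players. This gives a family of points of $M^\circ$ on which $q_{i,a}$ is a nonconstant affine function of $t_a$ alone. So $r(J)\ge|J|$, and $\varepsilon(J)\ge1$.

Suppose that $i$ is isolated, and write $p=\pi\otimes p'$ with $p'\in M'$. Then $q_{i,a}=p'/p'_+$ for every $a$. So $r(J)=m-(d_i-1)$, and
$$\varepsilon(J)\ge\varepsilon(E_i)=m-2(d_i-1).$$
Parts 1 and 3 now follow from Proposition 3.

In part 2 we have $\dim M'=d_i-1$. Outside $\mathcal W$, the condition for player $i$ reads
$$\langle X_{i,a}-X_{i,1},\,p'\rangle=0\qquad(a=2,\dots,d_i).$$
These are $\dim M'$ general hyperplanes. They meet $M'$ in $\deg M'$ distinct points. At each of these points, all entries, all one-player marginals and the total sum are nonzero.

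Fix such a point $p'$, and let $q'_{k,b}$ be its conditional distributions. Outside $\mathcal W$, the conditions for the other players read
$$\langle X_{k,b},\pi\otimes q'_{k,b}\rangle=\langle X_{k,1},\pi\otimes q'_{k,1}\rangle\qquad(k\ne i,\ b=2,\dots,d_k).$$
These are $c-(d_i-1)$ linear equations in $\pi\in\mathbb P^{d_i-1}$. As the tensors $X^{(k)}$ with $k\ne i$ vary, they range over all such linear systems. For general tensors they therefore cut out a general linear space $\Lambda_{p'}$, of dimension $2(d_i-1)-c=m-c$. In particular, $\Lambda_{p'}\otimes p'\not\subset\mathcal W$.

So $\mathcal V_{X,M}$ is the disjoint union of the linear spaces $\Lambda_{p'}\otimes p'$. We chose first $X^{(i)}$ and then the other tensors to be general. The conditions imposed define a dense constructible subset of $\mathcal G$, so they hold for general $X$.

Finally, $M'$ contains a Segre variety, so it spans its ambient space. It therefore has degree one exactly when it is the whole space. For $M'=M_{G-i}$, the dimension formulas in §1 show that this happens exactly when $G-i$ is complete. ∎

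**Remark 5.** The variety cut out by the global Markov quadrics of a Bayesian network agrees with $M_G$ where no marginal of any set of variables vanishes [GSS]. It can have other components that do not lie in $\mathcal W$. These must be discarded, since otherwise irreducibility fails.

To see this, take the binary network $4\to2\to1$, $4\to3\to1$. Its statements are $2\perp3\mid4$ and $1\perp4\mid\{2,3\}$, and $\dim M_G=9$. The tensors
$$p_{x_1x_2x_3x_4}=\theta_{x_1x_2x_3}\,\tau_{x_2x_3x_4},\qquad \theta_{+11}=\theta_{+12}=0,$$
form a 9-dimensional model $N$ that satisfies the Markov quadrics and lies in the hyperplane $\mu_{2,1}=0$. It contains the 4-dimensional model $N'=\{P\otimes\pi_3\otimes\pi_4:P_{+1}=0\}$.

Take a general point $p\in N'$ and set $X_{i,2}=0$ for all $i$. Near $p$, the Spohn equations become $y_{i,1}=0$. Up to monomial factors, we can choose these four equations to be arbitrary linear forms in $\pi_3$, $\pi_4$, $P$ and $P$, respectively. So we can make $p$ an isolated solution on $N'$. Hence $\mathcal I_{N'}\to\mathcal G$ is dominant.

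By Lemma 1, for general $X$ the variety $\mathcal V_{X,N}$ is then nonempty of dimension 5. It is not contained in the irreducible fivefold $\mathcal V_{X,G}$, because $\mu_{2,1}$ does not vanish identically on the latter.

## 5. Proof of Theorem C

We first note that $M_G$ is smooth along $M_G\cap\Delta$. For undirected $G$, the points of $M_G$ with nonzero entries form a torus. For directed $G$, the points at which no marginal vanishes form an open set isomorphic to an open subset of the affine space of conditional probability tables. Indeed, the parametrization is inverted there by taking conditional probabilities.

*Part 1.* The set $M_G\cap\Delta$ is Zariski dense in $M_G$, so it contains a point $p\in U$. The proof of Theorem B shows that $\varepsilon(J)\ge0$ for all $J$. By Lemma 2, there is a real game $X$ such that $(p,X)$ is $\emptyset$-regular. The projection from the real incidence manifold to the space of real games is a submersion at $(p,X)$. So all nearby real games have a CI equilibrium in $\Delta$.

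For general real $X$, Lemma 1 shows that every point of $\mathcal V_{X,G}\cap\Delta$ is a smooth real point of a variety of dimension $m-c$ defined over $\mathbb R$. So this set, if nonempty, is a manifold of dimension $m-c$. Its Zariski closure has the same dimension, and hence equals $\mathcal V_{X,G}$ when that variety is irreducible.

*Part 2.* Suppose the format is not balanced. For the model $\Sigma$ we then have $\varepsilon(E_i)=c-2(d_i-1)<0$ for some $i$. By Proposition 3, a general game has no totally mixed Nash equilibrium, and there is nothing to prove.

Suppose the format is balanced. By Lemma 1, the variety $\mathcal I_\Sigma$ is irreducible of dimension $g$. Consider the pairs $(p,X)\in\mathcal I_\Sigma$ such that $p$ is a smooth point of $M^\circ$ and $(p,X)$ is $S$-regular with respect to $M$. They form a Zariski open set, which is nonempty by Lemmas 4 and 2.

The complement of this set has dimension less than $g$, so its image in $\mathcal G$ misses a general game. Thus, for general $X$, the pair $(p,X)$ is $S$-regular at every totally mixed Nash equilibrium $p$. This gives the submersion.

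*Part 3.* Let $T$ be the real tangent space of $\mathcal V_{X,G}\cap\Delta$ at $p$. By part 2, any $m-c$ of the forms $du_i$ with $i\in S$ form a basis of $T^*$. So there is a relation $\sum_{i\in S}\lambda_i\,du_i=0$ on $T$ with all $\lambda_i\ne0$. Replacing $X^{(i)}$ by $-X^{(i)}$ preserves $\mathcal V_X$ and negates $u_i$. We may therefore assume that all $\lambda_i>0$.

Suppose that equilibria $p_\nu\ne p$ converge to $p$ and are weakly preferred by all players in $S$. A limit $v\in T$ of the unit vectors $(p_\nu-p)/|p_\nu-p|$ satisfies $du_i(v)\ge0$ for all $i\in S$. The relation forces $du_i(v)=0$ for all $i\in S$. So $v=0$, a contradiction. ∎

## 6. Proof of Theorem D

Irreducibility follows from Theorem A.

Here $c=n$ and $M=\prod_K\mathbb P_K$, where $K$ runs over the connected components of $G$ and $\mathbb P_K=\mathbb P^{2^{|K|}-1}$. Write $p=\bigotimes_K\sigma_K$. For $i\in K$, let $\nu_{i,a}$ be the marginals of $\sigma_K$. Following [PSA2], put
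$$F_i=\nu_{i,1}y_{i,2}-\nu_{i,2}y_{i,1}\quad\text{if }|K|\ge2,\qquad 
F_i=\Big\langle X_{i,2}-X_{i,1},\bigotimes_{K'\ne K}\sigma_{K'}\Big\rangle\quad\text{if }K=\{i\}.$$
Outside $\mathcal W$, these differ from the Spohn determinants by nonvanishing factors. Let $Y_X\subseteq M$ be the scheme $F_1=\dots=F_n=0$.

**Step 1: stratification.** Call $i$ a *base player* at $p$ if $F_i(p)=0$ for all games. An isolated vertex is never a base player. If $i\in K$ and $|K|\ge2$, then $i$ is a base player exactly when one of the two $i$-slices of $\sigma_K$ vanishes, or $\nu_{i,1}=\nu_{i,2}=0$.

For $|K|\ge2$, stratify $\mathbb P_K$ according to which slices and which marginals $\nu_{i,a}$ vanish. For $|K|=1$, use a single stratum. Each stratum is open in a linear space. Let $Z=\prod_KZ_K$ be a product of strata, and let $B$ be its set of base players. Put
$$\delta_K=\operatorname{codim}Z_K-|B\cap K|,\qquad\delta=\sum_K\delta_K .$$
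If $B\cap K=\emptyset$, then clearly $\delta_K\ge0$.

**Claim.** *Suppose that $B\cap K\ne\emptyset$, and let $p\in Z$. Then $\delta_K\ge1$. Moreover, the games for which the differentials $dF_i(p)$, $i\in B\cap K$, are linearly dependent form a set of codimension at least $3-\delta_K$.*

*Proof.* Write $\sigma=\sigma_K$ and $k=|K|$. Let $T$ be the set of players in $K$ with a vanishing slice, and let $A=(B\cap K)\setminus T$.

*(a) $T=\emptyset$.* The linear forms $\sigma_+$ and $\nu_{i,1}$ $(i\in A)$ are independent and vanish on $Z_K$. So $\delta_K\ge1$. Substituting $\nu_{i,2}=\sigma_+-\nu_{i,1}$ gives, for $i\in A$,
$$dF_i=\alpha_i\,d\nu_{i,1}+\beta_i\,d\sigma_+,\qquad\alpha_i=y_{i,1}+y_{i,2},\quad\beta_i=-y_{i,1}.$$
No slice vanishes, so the $\alpha_i$ and $\beta_i$ are independent linear functions of $X$. The differentials are dependent only if $\alpha_i=\beta_i=0$ for some $i$, or $\alpha_i=\alpha_j=0$ for some $i\ne j$. These conditions have codimension two.

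*(b) $T\ne\emptyset$ and $k\ge3$.* The tensor $\sigma$ is supported on a subcube with $2^{k-|T|}$ entries. On that subcube the forms $\nu_{i,1}$ $(i\in A)$ remain independent. So
$$\delta_K\ge2^k-2^{k-|T|}-|T|\ge2^{k-1}-1\ge3 .$$

*(c) $T\ne\emptyset$ and $k=2$.* By symmetry, assume that $K=\{1,2\}$ and $\sigma=\begin{pmatrix}0&0\\ s&t\end{pmatrix}$. Then
$$dF_1=y_{1,2}\,(d\sigma_{11}+d\sigma_{12})-(s+t)\,dy_{1,1},$$
and $dy_{1,1}$ ranges over all combinations of $d\sigma_{11}$ and $d\sigma_{12}$ as $X$ varies. There are three cases.

- If $st(s+t)\ne0$, then $B\cap K=\{1\}$ and $\delta_K=1$. The condition $dF_1=0$ has codimension two.
- If $s+t=0$, then $B\cap K=\{1\}$ and $\delta_K=2$. The condition $dF_1=0$ means $y_{1,2}=0$, which has codimension one.
- If $st=0$, say $s=0$, then $B\cap K=\{1,2\}$ and $\delta_K=1$. We have $dF_1=\alpha\,d\sigma_{11}+\beta\,d\sigma_{12}$ and $dF_2=\gamma\,d\sigma_{11}+\eta\,d\sigma_{21}$, where $\alpha,\beta,\gamma,\eta$ are independent linear functions of $X$. Dependence means $\alpha\eta=\beta\gamma=\beta\eta=0$, which has codimension two. ∎

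**Step 2: $Y_X$ and $\mathcal V_{X,G}$ agree as sets.** For $i\notin B$, the $F_i$ vary independently in linear systems without base points on $Z$. By Bertini's theorem, for general $X$ their zero sets meet transversally on $Z$. So $Y_X\cap Z$ is empty or has dimension $m-n-\delta$.

By the Claim, $\delta\ge1$ except on the open stratum, where $B=\emptyset$ and $\delta=0$. Every component of $Y_X$ has dimension at least $m-n$, so $Y_X$ has pure dimension $m-n$. Since there are no base points on the open stratum, its intersection with $Y_X\cap\mathcal W$ has dimension at most $m-n-1$. Thus no component of $Y_X$ lies in $\mathcal W$, and $Y_X=\mathcal V_{X,G}$ as sets.

**Step 3: the singular locus has codimension at least three.** Let $p\in Y_X\cap Z$. The differentials $dF_i$ with $i\notin B$ are independent on $T_pZ$, while those with $i\in B$ vanish on $T_pZ$. For $i\in B\cap K$, the differential $dF_i$ involves only $d\sigma_K$. So if $Y_X$ is singular at $p$, there is a single $K$ for which the $dF_i$ with $i\in B\cap K$ are dependent.

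This dependence involves only the tensors $X^{(i)}$ with $i\in B$. The $n-|B|$ conditions $F_i(p)=0$ with $i\notin B$ involve only the other tensors. By the Claim, the pairs $(p,X)$ satisfying all these conditions form a set of dimension at most
$$\dim Z+g-(n-|B|)-(3-\delta_K)=g+(m-n)-\delta+\delta_K-3\le g+m-n-3 .$$
Hence $\dim\operatorname{Sing}Y_X\le m-n-3$ for general $X$.

The scheme $Y_X$ is a local complete intersection, so it is reduced and normal by Serre's criterion. It therefore equals $\mathcal V_{X,G}$, and it is smooth if $m-n\le2$.

**Step 4: singularities occur if $m-n\ge3$.** Fix $i\in K$ with $|K|\ge2$, and consider the $n+3$ equations
$$\nu_{i,1}=\nu_{i,2}=y_{i,1}=y_{i,2}=0,\qquad F_j=0\quad(j\ne i). \tag{3}$$
At any solution $F_i$ vanishes to order two, so $Y_X$ is singular there. Every component of the solution set has dimension at least $m-n-3$. It remains to show that a solution exists. For this it suffices that the product of the divisor classes of the equations (3) is nonzero in the Chow ring of $M$.

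Let $h_L$ be the hyperplane class of $\mathbb P_L$, and let $H=\sum_Lh_L$. The classes are:

- $h_K$ twice and $H$ twice;
- $H+h_L$ for each non-isolated $j\ne i$, where $j\in L$;
- $H-h_{\{j\}}$ for each isolated $j$.

All have nonnegative coefficients. So it is enough to select one term from each class in such a way that each $h_L$ is used at most $\dim\mathbb P_L$ times.

Select $h_K$ from the first two classes. If there is exactly one isolated vertex, select $h_K$ for it too, which is allowed because $\dim\mathbb P_K\ge3$. If there are several, order them cyclically and select for each the class of the next one. The remaining classes contain every $h_L$ with positive coefficient. Since $n+3\le m=\sum_L\dim\mathbb P_L$, the selection can be completed. ∎
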